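\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\QQ}{{\mathbb Q}^{alg}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\bXi}{\mathbf{\Xi}}
\newcommand{\statement}[2]{\par\medskip\noindent{\bf #1} : {\it #2}\par\medskip}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1}\par\nopagebreak\smallskip}

\title{\it Unlikely intersections in semi-abelian surfaces:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\it Abstract}.\,- Bertrand and Schmidt have determined which sections of a non constant family of $\G_m$-extensions of a CM elliptic curve pass through infinitely many Ribet points. We give a short proof of their theorem. It rests on the classical theory of heights and on one determinant, estimated by the Schwarz lemma and the product formula. It needs no $o$-minimal counting, functional transcendence, lower bound for Galois orbits or equidistribution, and no case of Manin-Mumford or Mordell-Lang. An appendix recovers their application to the Zilber-Pink conjecture.

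\tableofcontents

\section{Introduction}

\subsection{Statement of the results and outline of the argument}

Let $E$ be an elliptic curve over $\QQ \subset \C$ whose endomorphism ring $\Z[\alpha]$ is an imaginary quadratic order, and put $\delta = \alpha - \overline\alpha$. Let $X/\QQ$ be a smooth irreducible curve. Once $E$ is identified with its dual, the extensions of $E_{/X}$ by $\G_{m/X}$ correspond to the morphisms $q : X \to E$, and the extension $G_q$ is constant exactly when $q$ is. A section $s$ of $G_q$ projects to a second morphism $p : X \to E$.

Each $G_q$ has a distinguished section $s^R$ above $\delta q$, constructed in \S 1.2. A point $w$ of the fiber at $\xi \in X(\QQ)$ is a {\it Ribet point} if $nw = m s^R(\xi)$ for some integers $n \geq 1$ and $m$. Torsion points are the case $m = 0$. Likewise, a {\it Ribet section} is an \'etale-local section with a positive multiple in $\Z s^R$. Our aim is to reprove the main result of Bertrand and Schmidt \cite{BS}, in both of its forms.

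\statement{Theorem 1}{let $q$ be non constant, and let $s$ be a section of $G_q$, both defined over $\QQ$. If
$$\bXi = \{\xi \in X(\QQ),\ s(\xi) \text{ is a Ribet point}\}$$
is infinite, then $p$ and $q$ are linearly dependent over $End(E)$.}

\statement{Theorem 2}{under the same hypotheses, there are integers $n \geq 1$ and $m$ such that $g = ns - ms^R$ lies in $\G_m(X)$ and is non constant or trivial. Thus, $s$ is the sum of a Ribet section and of a non constant or trivial section $s' = g^{1/n}$ of $\G_m$.}

Like the Ribet sections, $s'$ is a section for the \'etale topology (see Remark 1 of \S 2.3).

\smallskip
We use only two properties of Ribet points. All the fibers of $G_q$ lie in the Poincar\'e bi-extension $\cP$ of $E \times E$, which carries a canonical norm $\|\cdot\|_v$ at each place $v$ of $\QQ$. Let $\cU$ be the set of points $w \in \cP(\QQ)$ such that, if $(x,y)$ is the image of $w$ in $E \times E$,

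\smallskip
(U1) $x$ and $\delta y$ are linearly dependent over $\Z$;

(U2) $\|w\|_v = 1$ for all $v$.

\smallskip
\noindent
Ribet points lie in $\cU$ (Lemma 1), and both theorems follow in a few lines from this ``unitary'' version.

\statement{Theorem 1.u}{let $q$ be non constant, and suppose that $\bXi^u = \{\xi \in X(\QQ),\ s(\xi) \in \cU\}$ is infinite. Then $p$ and $\delta q$ are linearly dependent over $\Z$.}

Here is the argument. If $p$ and $\delta q$ are independent, then $\bXi^u$ has bounded height, and (U2) confines it to a compact set of area zero. Rounding off the relations (U1), we obtain morphisms $f : X \to E$ of arbitrarily large degree $N$, whose values at infinitely many points of $\bXi^u$ have height bounded independently of $N$. A determinant then shows that it takes $\gg N$ disks of radius about $N^{-1/2}$ to cover $\bXi^u$. This is incompatible with area zero.

\smallskip
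The variety $\cP$ is also a mixed Shimura variety. In the Appendix, we deduce the corollary drawn in \cite{BS} :

\statement{Theorem 3}{an irreducible curve $W/\QQ$ in $\cP$ which meets the union of the special curves in an infinite set lies in a special surface.}

\subsection{Ribet sections, norms and heights}

Let $\cL$ be the Poincar\'e line bundle on $E \times E$, rigidified at the origin. Up to a sign convention which plays no role, it is attached to the divisor $\{x+y = 0\} - \{x = 0\} - \{y = 0\}$. The complement of its zero section is $\cP$. The unique isomorphism of rigidified bundles on $E^3$
\begin{equation}\label{law}
\cL(x,y) \otimes \cL(x',y) \simeq \cL(x+x',y)
\end{equation}
is the group law of the extension $G_y = \cP_{|E \times y}$. A section $s$ of $G_q$ is a morphism $X \to \cP$ above $(p,q)$, that is, a nowhere vanishing section of $(p,q)^*\cL$ over $X$.

Duality and symmetry give $\cL(\alpha y, y) \simeq \cL(y, \overline\alpha y) \simeq \cL(\overline\alpha y, y)$, so the bundle $(\delta, 1)^*\cL$ on $E$ is trivial. Let $r$ be the trivialization which agrees with the rigidification at $0$. Then $r(y) \in G_y$ lies above $\delta y$, and $s^R = r \circ q$ (cf. \cite{BE}, Prop. 3.1).

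\medskip
At each place $v$ of $\QQ$, a rigidified line bundle on an abelian variety carries N\'eron's canonical metric $\|\cdot\|_v$. We recall its standard properties (\cite{BG}, \S 9.5; \cite{L}, Chapters 11 and 13).

\smallskip
\noindent
(N1) These metrics are compatible with tensor products, pull-backs by homomorphisms, isomorphisms of rigidified bundles and Galois conjugation. On the trivial bundle, $\|\cdot\|_v = |\cdot|_v$.

\smallskip
\noindent
(N2) If $\sigma \neq 0$ is a rational section of the pull-back of such a bundle to a smooth projective curve, the functions $-\log\|\sigma\|_v$ form a Weil function (a system of local heights) for the divisor of $\sigma$.

\smallskip
\noindent
(N3) At the place given by $\QQ \subset \C$, the metric, written $\|\cdot\|$, is the hermitian metric of Appell-Humbert theory. So, if $E(\C) = \C/\Lambda$, the pull-back of $\cL$ to $\C^2$ has a holomorphic trivialization $e$ with
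$$\log\|e(u_1,u_2)\| = \kappa\, {\rm Re}(u_1 \overline{u_2}), \qquad \kappa \in \R,\ \kappa \neq 0.$$
The shape of this formula comes from $|u_1+u_2|^2 - |u_1|^2 - |u_2|^2 = 2\,{\rm Re}(u_1\overline{u_2})$.

\statement{Lemma 1}{for $y \in E(\QQ)$, each $\|\cdot\|_v$ is a homomorphism $G_y(\QQ) \to \R_{>0}$, which extends $|\cdot|_v$ on $\G_m$ and sends $r(y)$ to $1$. In particular, Ribet points lie in $\cU$.}

\noindent
{\it Proof}. - By (N1), the isomorphism (\ref{law}) and the trivialization $r$ are isometries. This gives the first assertion. If $nw = m\,r(y)$ with $n \geq 1$, we get (U1) by projecting to $E$, and (U2) by taking norms. \qed

\medskip
We write $h$ for the Weil height on ${\mathbb P}^1(\QQ)$, $\hat h$ for the N\'eron-Tate height on $E$ attached to the divisor $(0)$, and $\wp : E \to {\mathbb P}^1$ for a Weierstrass abscissa. Let $C$ be the smooth completion of $X$, to which $p$ and $q$ extend. Fix a height $h_C \geq 0$ on $C$ attached to a divisor of degree 1. We need two more textbook facts (\cite{L}, Chapters 4 and 5).

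\smallskip
\noindent
(H1) $\hat h^{1/2}$ defines a euclidean norm on $E(\QQ) \otimes \R$, and $h \circ \wp = 2\hat h + O(1)$.

\smallskip
\noindent
(H2) For any divisor $D$ on $C$ and any $\epsilon > 0$, we have $|h_D - (\deg D)\, h_C| \leq \epsilon h_C + O(1)$. In particular, for a morphism $f : C \to E$, the ratio $\hat h(f(\xi))/h_C(\xi)$ tends to $\deg f$ when $h_C(\xi) \to \infty$.

\subsection{The context}

(i) The proof in \cite{BS} follows the Pila-Zannier strategy. It combines polynomial bounds for orders of torsion points and for linear relations, the semi-rational counting theorem of Habegger and Pila \cite{HP}, and two statements of Ax-Schanuel type. One degenerate case calls for a second run of this argument, and another for McQuillan's Mordell-Lang theorem \cite{McQ}. The passage from Theorem 1 to Theorem 2 uses the relative Manin-Mumford theorem of \cite{BMPZ}. None of these results is used here.

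\medskip
(ii) Lemma 1 is not new : it goes back to Bertrand \cite{B}, and to Chambert-Loir \cite{CL} in the language of metrics. Remarks 1 and 2 of \cite{BS}, \S 4.3, recall it without using it, and the first of them asks whether it can yield bounded height. In Case (a) below, bounded height comes from the classical argument of Demjanenko and Manin \cite{M}.

\medskip
(iii) The closest work in strategy is that of DeMarco and Mavraki (\cite{DM}, Theorem 1.4). For a non-isotrivial elliptic surface, they pass to a real limit of linear relations, as we do in \S 2.1.3, and show that the Galois orbits of the corresponding parameters are equidistributed. Their tool is the Arakelov theory of $\R$-divisors, in the line of Szpiro, Ullmo and Zhang \cite{SUZ}. Replacing infinitely many relations by one approximate relation is also a familiar device; see for instance Habegger \cite{Ha}.

\medskip
(iv) Proposition 1 below is a weak substitute for equidistribution, which is enough for our purpose and can be proved directly. We use an interpolation determinant, in the manner of Laurent \cite{Lau} and of Bombieri and Pila \cite{BP}. What we add is this direct proof, and the observation that together with Lemma 1, it settles the problem.

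\medskip
(v) The Zilber-Pink conjecture for all mixed Shimura varieties, which includes Theorem 3, has very recently been announced by Alp\"oge and a collaborator, and in the preprint \cite{OAI}; we rely for this on the account in \cite{DO}, \S 1. The present note is independent of these works.

\medskip
Before turning to the proof, let us check that

\smallskip
\noindent
{\it Theorem 1.u $\Rightarrow$ Theorems 1 and 2} : Lemma 1 gives $\bXi \subset \bXi^u$, so there is a non-trivial relation $np = m\delta q$. This is Theorem 1. Since $q$ is not constant, $n \neq 0$, and we may take $n \geq 1$. The section $g = ns - ms^R$ projects to $0$, so lies in $\G_m(X)$, and by Lemma 1,
\begin{equation}\label{g}
|g(\xi)|_v = \|s(\xi)\|_v^{\,n} \qquad \text{for all } \xi \in X(\QQ) \text{ and all } v.
\end{equation}
If $g$ is constant, take $\xi \in \bXi$ : by Kronecker's theorem, $g$ is a root of unity. Multiplying $n$ and $m$ by its order makes $g$ trivial. \qed

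\section{Proof of Theorem 1.u}

We suppose that $\bXi^u$ is infinite and that {\it $p$ and $\delta q$ are linearly independent over $\Z$}, and derive a contradiction.

If a non-trivial combination $np - m\delta q$ is constant, its value $p_0$ is not torsion. We then replace $s$ by $ns - ms^R$, which projects to $p_0$. This preserves (U1), and also (U2) by Lemma 1, so $\bXi^u$ remains infinite. We may therefore assume that one of the following holds :

\smallskip
(a) no non-trivial $\Z$-linear combination of $p$ and $\delta q$ is constant;

(b) $p = p_0$ is constant and not torsion.

\smallskip
Let $\omega$ be an invariant differential on $E(\C)$, normalized so that the area form $|\omega|^2 = i\,\omega \wedge \overline\omega$ has mass 1. Every morphism $f : C \to E$ satisfies
\begin{equation}\label{deg}
\deg f = \int_{C(\C)} |f^*\omega|^2 .
\end{equation}
Hence the semi-positive quadratic form on $\R^2$
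$$Q(a,b) = \int_{C(\C)} |a\, p^*\omega + b\,\delta\, q^*\omega|^2$$
takes the value $\deg(ap + b\delta q)$ at each $(a,b) \in \Z^2$. In Case (a), $Q$ has rational coefficients and no non-trivial rational zero, so it is positive definite. In Case (b), $Q(a,b) = b^2 \deg(\delta q)$.

\smallskip
Fix a number field $k \subset \C$ over which $E$, $\delta$, $\wp$, the rigidified bundle $\cL$, $X$, $q$ and $s$ are defined. By (N1), $\bXi^u$ is stable under $Gal(\QQ/k)$.

\subsection{Heights and areas}

There are four steps. The last one relies on a proposition proved in \S 2.2.

\step{2.1.1. Bounded height}

\statement{Lemma 2}{$h_C$ is bounded on $\bXi^u$.}

\noindent
{\it Proof}. - (a) By (U1), the Gram determinant of $p(\xi)$ and $\delta q(\xi)$ for $\hat h$ vanishes on $\bXi^u$. By (H2), applied to $p$, $\delta q$ and $p + \delta q$, its quotient by $h_C(\xi)^2$ tends to $\det Q > 0$ when $h_C(\xi) \to \infty$. So $h_C$ is bounded on $\bXi^u$.

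\smallskip
(b) The bundle $L = \cL_{|p_0 \times E}$ has degree 0 and infinite order. So $q^*L$ has degree 0 on $C$, and is not trivial, because its norm to $E$ is $L^{\otimes \deg q}$. The divisor of its rational section $s$ therefore reads $D_+ - D_-$, where $D_+$ and $D_-$ are effective, {\it non zero}, and have disjoint supports.

Let $\lambda_\pm$ be Weil functions for $D_\pm$. By (N2), and since the supports are disjoint (\cite{L}, Chapter 10, \S 3),
$$\lambda_{+,v} - \lambda_{-,v} = -\log\|s\|_v + O_v(1), \qquad \min(\lambda_{+,v}, \lambda_{-,v}) = O_v(1).$$
Here the bounds $O_v(1)$ depend only on the place of $\Q$ below $v$, and almost all of them vanish. On $\bXi^u$, (U2) now gives $\lambda_{+,v} = O_v(1)$. Summing over the places, we find that $h_{D_+}$ is bounded on $\bXi^u$. By (H2), so is $h_C$. \qed

\step{2.1.2. Area zero}

\statement{Lemma 3}{the closure of $\bXi^u$ in $C(\C)$ has area zero.}

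\noindent
{\it Proof}. - Locally on $X(\C)$, let $u_1, u_2$ be elliptic logarithms of $p, q$. By (N3),
$$\log\|s\| = \log|\gamma| + \kappa\,{\rm Re}(u_1\overline{u_2})$$
for some nowhere vanishing holomorphic function $\gamma$. So $\log\|s\|$ is real analytic on the connected surface $X(\C)$. Its zero set, together with the finite set $C \setminus X$, is a compact set containing $\bXi^u$. This set has area zero unless $\log\|s\|$ vanishes identically, which we now exclude.

\smallskip
(a) In a local coordinate, the Laplacian of $\log\|s\|$ is $4\kappa\,{\rm Re}(u_1'\overline{u_2'})$. If it vanishes identically, the meromorphic function $p^*\omega/q^*\omega = u_1'/u_2'$ takes purely imaginary values, and so is constant. Since $\delta$ is purely imaginary, this constant is $\lambda\delta$ for some $\lambda \in \R$. Then $Q(1,-\lambda) = 0$, whereas $Q$ is definite.

\smallskip
(b) Here, $\|s\|$ tends to $0$ at the points of $D_+$. \qed

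\step{2.1.3. Approximate relations}

\statement{Lemma 4}{there exist a number $B$ and $k$-morphisms $f : C \to E$ of arbitrarily large degree, each of which satisfies $\hat h(f(\xi)) \leq B$ for infinitely many $\xi \in \bXi^u$.}

\noindent
{\it Proof}. - We work in $E(\QQ) \otimes \R$, with the norm $|\cdot| = \hat h^{1/2}$. By Lemma 2 and (H2), $|p(\xi)|$ and $|\delta q(\xi)|$ are bounded on $\bXi^u$ by some $c$. By (U1) and the compactness of the circle, there are distinct points $\xi_j \in \bXi^u$ and unit vectors $(a_j,b_j) \in \R^2$, converging to a unit vector $(a,b)$, such that
$$a_j\, p(\xi_j) + b_j\, \delta q(\xi_j) = 0.$$
We have $Q(a,b) > 0$. This is clear in Case (a). In Case (b), $|a|\,|p_0| \leq c\,|b|$ and $|p_0| > 0$, so $b \neq 0$.

For $T \geq 1$, put $f_T = \lfloor Ta \rfloor\, p + \lfloor Tb \rfloor\, \delta q$. Then $\deg f_T \sim Q(a,b)\,T^2$ tends to infinity with $T$. For fixed $T$ and all large $j$,
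$$|f_T(\xi_j)| = \big|(\lfloor Ta \rfloor - Ta_j)\, p(\xi_j) + (\lfloor Tb \rfloor - Tb_j)\, \delta q(\xi_j)\big| \leq 4c .$$
So $B = 16c^2$ will do. \qed

\step{2.1.4. Conclusion}

In the next statement, $C$ may be any smooth projective geometrically irreducible curve, and $E$ any elliptic curve, over a number field $k \subset \C$.

\statement{Proposition 1}{let $\Sigma \subset C(\QQ)$ be a $Gal(\QQ/k)$-stable set of bounded height, whose closure in $C(\C)$ has area zero, and let $B \geq 0$. Then the $k$-morphisms $f : C \to E$ which satisfy $\hat h(f(\xi)) \leq B$ for infinitely many $\xi \in \Sigma$ have bounded degrees.}

By Lemmas 2 and 3, this applies to $\Sigma = \bXi^u$, and it contradicts Lemma 4. Theorem 1.u follows. \qed

\subsection{The determinant}

We now prove Proposition 1. Fix a non constant function $t \in k(C)$. Constants, including those implied by $\ll$, may depend on $C, E, k, \Sigma, B$ and $t$, but not on $f$.

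Let $f$ be a non constant morphism as in the statement, and put
$$\phi = \wp \circ f \in k(C), \qquad d = [\QQ(t,\phi) : \QQ(\phi)], \qquad M = d^2.$$
Since $2\deg f = \deg\phi = d\,[\QQ(C) : \QQ(t,\phi)] \leq d\,\deg t$, we have $\deg f \ll d$, and it suffices to bound $d$.

\step{2.2.1. A non zero algebraic number}

By the definition of $d$, the $M$ functions $t^i\phi^j$, $0 \leq i,j < d$, are linearly independent over $\QQ$. They remain so on any infinite set of points of $C$. Hence there are points $\xi_1, \dots, \xi_M \in \Sigma$, none a pole of $t$ or $\phi$, such that $\hat h(f(\xi_l)) \leq B$ and
$$\Delta = \det\big(t(\xi_l)^i\,\phi(\xi_l)^j\big)_{l,\,(i,j)} \neq 0.$$
Since $\Sigma$ has bounded height, (H1) and (H2) give
\begin{equation}\label{ht}
h(t(\xi_l)) + h(\phi(\xi_l)) \ll 1 .
\end{equation}

\step{2.2.2. Covering $\Sigma$ by $o(d)$ squares}

Fix a hermitian metric on $C(\C)$. The holomorphic differentials on $C(\C)$ form a finite dimensional space, on which the sup norm and the $L^2$ norm are equivalent. So (\ref{deg}) gives $\sup|f^*\omega| \ll \sqrt{\deg f} \ll \sqrt d$. Consequently, as maps to the Riemann sphere, $\phi$ and $t$ have Lipschitz constants $\ll \sqrt d$.

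Write the closure of $\Sigma$, once and for all, as a finite union of compact pieces, each contained in a holomorphic chart. In each chart, draw a square grid of mesh $\rho = \eta/\sqrt d$, where $\eta > 0$ is a constant chosen below, and keep the squares which meet the corresponding piece. Let $J = J(d)$ be the total number of squares kept. They lie within distance $2\rho$ of compact sets of area zero, so $J\rho^2$ tends to $0$ with $\rho$. In other words,
\begin{equation}\label{J}
J/d \to 0 \quad \text{when } d \to \infty .
\end{equation}

For each square, translate and rescale the chart to get a coordinate $z$ in which the square has center $0$ and side $1$. The square then lies in $|z| \leq 1$. Choose $\eta$ so small that all the disks $|z| \leq 2$ lie in their charts, and that their images under $t$ and $\phi$ have spherical diameter less than the distance between the circles of radii $1/2$ and $2$ about $0$. The Lipschitz bound allows us to do this independently of $f$.

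On such a disk, either $|t| \leq 2$ throughout, and we put $t_* = 1$; or else $|1/t| \leq 2$ throughout, and we put $t_* = t$. Define $\phi_*$ in the same way. Then the $M$ functions
$$\psi_{ij} = t^i\phi^j/(t_*\phi_*)^d, \qquad 0 \leq i,j < d,$$
are holomorphic and bounded by $4^d$ on $|z| \leq 2$.

\step{2.2.3. The Schwarz lemma}

Let $K = k(\xi_1, \dots, \xi_M)$, and let $\sigma : K \to \C$ be an embedding which is the identity on $k$. The points $\sigma\xi_l$ lie in $\Sigma$. Assign each of them to a square containing it. Let $z_l$ be its coordinate there, and let $\Psi_l$ be the row vector $(\psi_{ij})$ attached to that square. The function
$$F(\tau) = \det\big(\Psi_l(\tau z_l)\big)_{1 \leq l \leq M}$$
is holomorphic and bounded by $M!\,4^{dM}$ on $|\tau| \leq 2$.

Expand each row in powers of $\tau$, and $F$ by multilinearity. If two rows come from the same square, their coefficients of a given power of $\tau$ are proportional vectors. So in a non zero term, the rows from one square carry distinct powers of $\tau$. If the squares receive $M_1, \dots, M_J$ points, $F$ therefore vanishes at $0$ to order at least
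$$\sum_{\nu = 1}^J \frac{M_\nu(M_\nu - 1)}{2} \ \geq\ \Omega := \frac M2\Big(\frac MJ - 1\Big),$$
by the Cauchy-Schwarz inequality. The Schwarz lemma gives $|F(1)| \leq 2^{-\Omega}\, M!\, 4^{dM}$. Now $\sigma\Delta = F(1)\prod_l (t_*\phi_*)(\sigma\xi_l)^d$, so
\begin{equation}\label{small}
|\sigma\Delta| \ \leq\ \big(2^{-\Omega}\,4^{dM}\big)\cdot M! \cdot \prod_{l=1}^M \max\big(1,|\sigma(t(\xi_l))|\big)^d\, \max\big(1,|\sigma(\phi(\xi_l))|\big)^d .
\end{equation}

\step{2.2.4. The product formula}

The embeddings just considered make up a proportion $1/[k:\Q]$ of all the complex embeddings of $K$. At the others, expanding the determinant shows that (\ref{small}) holds without its first factor. At the finite places, it holds without its first two factors. Since $\Delta \neq 0$, the product formula yields
$$\frac{\Omega\log 2 - dM\log 4}{[k:\Q]} \ \leq\ \log M! + d\sum_{l=1}^M \big(h(t(\xi_l)) + h(\phi(\xi_l))\big).$$
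By (\ref{ht}), and since $\log M! \leq 2M\log d$, the right hand side is $\ll dM$. Hence $\Omega \ll dM$, so $M/J \ll d$. As $M = d^2$, this means $J \gg d$. In view of (\ref{J}), $d$ is bounded. This proves Proposition 1, and with it Theorems 1.u, 1 and 2. \qed

\subsection{Further comments}

\noindent
{\bf Remark 1} (on Theorem 2) : the statement in \cite{BS} has $s' \in \G_m(X)$. This must be read after a finite \'etale base change, as the following example shows. Let $P \in E$ have order 2, let $q$ be the inclusion of $X = E \setminus \{0,P\}$ in $E$, and let $s$ be a rational section of $\cL_{|P \times E}$ with divisor $(P) - (0)$. Then $2s$ is a non constant element of $\G_m(X)$, so $\bXi$ is infinite. A Ribet section above $P$ is torsion. So if $s - s'$ were a Ribet section with $s' \in \G_m(X)$, the function $s'$ would have divisor $(P) - (0)$, which is impossible.

\medskip
\noindent
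{\bf Remark 2} (on Proposition 1) : the decisive point is that a map of degree $N$ from $C$ to an elliptic curve stretches lengths by only $O(\sqrt N)$. On $\G_m$, the $N$-th power map stretches the unit circle by $N$, and the roots of unity show that the analogue of the proposition fails there.

\section{Appendix : curves in the mixed Shimura variety $\cP$}

We take from the theory of mixed Shimura varieties three standard facts (see \cite{P}, \cite{Gao}), on which \cite{BS}, \S 5, also relies.

\smallskip
\noindent
(S1) A special point of $\cP$ lies above a torsion point $(x,y)$ of $E \times E$, and is torsion in $G_y$. By Lemma 1, it therefore lies in $\cU$.

\smallskip
\noindent
(S2) A special curve contains infinitely many special points. In particular, it is defined over $\QQ$.

\smallskip
\noindent
(S3) The inverse image in $\cP$ of a torsion translate of an elliptic curve of $E \times E$ is a special surface.

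\smallskip
The exchange of the two factors of $E \times E$ lifts to the rigidified bundle $\cL$. This symmetry preserves $\cU$, by (N1) and because $\delta^2$ is a non zero integer. Call a curve {\it vertical} if its image in $E \times E$ is a point. By (S1) and (S2), a vertical special curve lies above a torsion point, while the other special curves satisfy the hypothesis of the next statement.

\statement{Proposition 2}{let $S/\QQ$ be a non vertical irreducible curve in $\cP$, containing infinitely many points of $\cU$ which lie above torsion points of $E \times E$. Then $S(\QQ) \subset \cU$.}

\noindent
{\it Proof}. - Let $s : X \to S$ be the normalization. By symmetry, we may assume that $q$ is not constant. Theorem 1.u gives a relation $np = m\delta q$ with $n \geq 1$, so (U1) holds on all of $S$. Put $g = ns - ms^R$, and let $\Sigma$ be the set of $\xi \in \bXi^u$ such that $q(\xi)$ is torsion. This set is infinite, Galois stable and of bounded height, and $\hat h(Tq(\xi)) = 0$ on it for all $T \in \Z$. By Proposition 1, its closure has positive area. But $|g| = 1$ on $\Sigma$ by (\ref{g}), so $g$ is constant. By (\ref{g}) again, each $\|s\|_v$ is constant, hence equal to 1. \qed

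\medskip
\noindent
{\it Proof of Theorem 3}. - Let $s : X \to W$ be the normalization, with projection $(p,q)$. By (S3), it suffices to show that $p$ and $q$ are linearly dependent over $End(E)$. We have just seen that every algebraic point of a special curve lies in $\cU$ or above a torsion point. In both cases it satisfies (U1), which settles the matter if $W$ is vertical.

Otherwise, we may assume by symmetry that $q$ is not constant. If $W \cap \cU$ is infinite, Theorem 1.u applies. If not, the image of $W$ in $E \times E$ is a curve with infinitely many torsion points. By Raynaud's theorem \cite{R}, which is needed only at this point, it lies in a torsion translate of an elliptic curve. \qed

\bigskip
\noindent
{\it AMS Classification} : 11G50, 14K15, 11G15.

\smallskip
\noindent
{\it Key words} : Ribet sections, Poincar\'e bi-extension, canonical metrics, interpolation determinants, unlikely intersections.

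\begin{thebibliography}{99}

\bibitem{B} D. Bertrand : Minimal heights and polarizations on group varieties; Duke Math. J. 80 (1995), 223-250.

\bibitem{BE} D. Bertrand, B. Edixhoven : Pink's conjecture on unlikely intersections and families of semi-abelian varieties; J. \'Ec. polytech. Math. 7 (2020), 711-742.

\bibitem{BMPZ} D. Bertrand, D. Masser, A. Pillay, U. Zannier : Relative Manin-Mumford for semi-abelian surfaces; Proc. Edinb. Math. Soc. 59 (2016), 837-875.

\bibitem{BS} D. Bertrand, H. Schmidt : Unlikely intersections in semiabelian surfaces; Algebra Number Theory 13 (2019), 1455-1473. We follow the numbering of ArXiv 1803.04835v2.

\bibitem{BG} E. Bombieri, W. Gubler : Heights in Diophantine Geometry; Cambridge University Press, 2006.

\bibitem{BP} E. Bombieri, J. Pila : The number of integral points on arcs and ovals; Duke Math. J. 59 (1989), 337-357.

\bibitem{CL} A. Chambert-Loir : G\'eom\'etrie d'Arakelov et hauteurs canoniques sur des vari\'et\'es semi-ab\'eliennes; Math. Ann. 314 (1999), 381-401.

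\bibitem{DM} L. DeMarco, N. M. Mavraki : Elliptic surfaces and intersections of adelic $\R$-divisors; ArXiv 2012.14529.

\bibitem{DO} G. Dill, N. Ottolini : On the Zilber-Pink conjecture for complex semiabelian varieties; ArXiv 2612.22379.

\bibitem{Gao} Z. Gao : A special point problem of Andr\'e-Pink-Zannier in the universal family of abelian varieties; Ann. Sc. Norm. Super. Pisa 17 (2017), 231-266.

\bibitem{Ha} P. Habegger : Intersecting subvarieties of abelian varieties with algebraic subgroups of complementary dimension; Invent. math. 176 (2009), 405-447.

\bibitem{HP} P. Habegger, J. Pila : O-minimality and certain atypical intersections; Ann. Sci. ENS 49 (2016), 813-858.

\bibitem{L} S. Lang : Fundamentals of Diophantine Geometry; Springer, 1983.

\bibitem{Lau} M. Laurent : Sur quelques r\'esultats r\'ecents de transcendance; Ast\'erisque 198-200 (1991), 209-230.

\bibitem{M} Yu. Manin : The $p$-torsion of elliptic curves is uniformly bounded; Izv. Akad. Nauk SSSR Ser. Mat. 33 (1969), 459-465.

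\bibitem{McQ} M. McQuillan : Division points on semi-abelian varieties; Invent. math. 120 (1995), 143-159.

\bibitem{OAI} OpenAI : Effective Zilber-Pink for mixed Shimura varieties; preprint, December 2026.

\bibitem{P} R. Pink : A common generalization of the conjectures of Andr\'e-Oort, Manin-Mumford, and Mordell-Lang; preprint, 2005.

\bibitem{R} M. Raynaud : Courbes sur une vari\'et\'e ab\'elienne et points de torsion; Invent. math. 71 (1983), 207-233.

\bibitem{SUZ} L. Szpiro, E. Ullmo, S. Zhang : \'Equir\'epartition des petits points; Invent. math. 127 (1997), 337-347.

\end{thebibliography}
\end{document}
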